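\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\car}{char}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
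\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\title{Reocurrence and a Chebotarev existence theorem\\ over geometric global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the subgroups that occur as decomposition groups of infinitely many places in a Galois extension of a two-dimensional henselian or semi-global field. They are read off from the fixed points of the Galois group on a regular model, for any residue field and in any characteristic. This turns Gambardella's Reocurrence Theorem into an existence theorem of Chebotarev type, and decides which ramified places reoccur. We also remove the Galois-theoretic hypothesis from his finer theorem, and show that reocurrence for curves over all fields is equivalent to a case of the Junker--Koenigsmann conjecture.
\end{abstract}

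\section{Introduction}

Let $L/K$ be a Galois extension of number fields with group $G$. By Chebotarev's Theorem, a subgroup of $G$ is the decomposition group of infinitely many places exactly when it is cyclic. This contains a \emph{reocurrence} statement: what happens at one unramified place happens infinitely often. It also contains an \emph{existence} statement, which says what does happen. Both are basic tools in the study of local-global questions.

We are interested in these statements over two-dimensional fields. Let $R$ be an excellent henselian local domain with residue field $\kappa$, and let $K$ be of one of the following types:
\begin{itemize}
\item[(a)] $R$ is a discrete valuation ring and $K$ is the function field of a regular projective curve $C$ over $\Frac R$;
\item[(b)] $R$ has dimension two and $K$ is a finite extension of $\Frac R$.
\end{itemize}
In case (b), let $C$ be the punctured spectrum of the integral closure of $R$ in $K$. The \emph{places} of $K$ are the closed points of $C$. The geometric global fields are the cases $R=\CC[\![t]\!]$ and $R=\CC[\![x,y]\!]$. Given a finite Galois extension $L/K$, we say that a place $w$ of $L$ \emph{reoccurs} if infinitely many places of $L$ have the same decomposition group $G_w$.

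Gambardella \cite[Theorem A]{Gam} proved that over geometric global fields every unramified place reoccurs. His proof, by the implicit function theorem, also covers curves over henselian valued fields and finite extensions of $k_0(\!(x,y)\!)$ with $k_0$ perfect. It starts from a given place, so it does not say which groups occur, apart from the trivial one. The naive existence statement is false, since there are non-trivial extensions in which every place splits completely; see \cite{Sai,HHK}. For function fields over local fields, Checcoli and D\`ebes \cite{CD} proved an existence theorem for cyclic subgroups under a good reduction hypothesis.

Our main result gives a necessary and sufficient condition. Fix a regular projective $R$-scheme $\cY$ with function field $L$ on which $G=\Gal(L/K)$ acts; one always exists. Let $p$ be the characteristic exponent of $\kappa$. If a subgroup $H$ fixes a closed point $P\in\cY$, we call $P$ \emph{$H$-admissible} if the action of $H$ on $k(P)$ extends to a finite extension $\lambda$ carrying a cocycle $\chi\in Z^1(H,\lambda^*)$ for which
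\[
\{h\in H : h \text{ acts trivially on }\lambda \text{ and }\chi_h=1\}
\]
is a $p$-group. This condition involves only the action of $H$ on the field $k(P)$. It is made explicit in Proposition \ref{prop adm} when $\kappa$ is separably closed, finite or Hilbertian.

\begin{thmx}[Theorem \ref{thm main}]\label{A}
Let $K$ be of type (a) or (b). For a subgroup $H$ of $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is the decomposition group of an unramified place of $L$;
\item[(ii)] $H$ is the decomposition group of infinitely many places of $L$;
\item[(iii)] $H$ fixes an $H$-admissible closed point of $\cY$.
\end{enumerate}
\end{thmx}

The implication (i)$\Rightarrow$(ii) is the Reocurrence Theorem, now with no restriction on $\kappa$ or on the characteristic. For instance, it applies to the place $(p)$ of $\Z_p[\![x]\!]$, although no other place has a residue field of the same characteristic. Theorem \ref{thm main} holds in any dimension $\geq 2$.

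Over geometric global fields the residue field of a place is $\CC(\!(s)\!)$, so an unramified place $w$ has a Frobenius element. It is the element of $G_w$ that multiplies $s$ by $e^{2\pi i/|G_w|}$ modulo $s^2$.

\begin{thmx}[Corollary \ref{cor complex}]\label{B}
Let $K$ be a geometric global field.
\begin{enumerate}
\item An element $g\in G$ is the Frobenius element of an unramified place if and only if it fixes a closed point of $\cY$. It is then the Frobenius element of infinitely many places.
\item A place of $L$, ramified or not, reoccurs if and only if its decomposition group is cyclic.
\end{enumerate}
\end{thmx}

A finer form of reocurrence, which identifies the local absolute Galois groups, is proved in \cite[\S3.1]{Gam} when the Galois group of the base field has ``enough automorphisms''. The case of $p$-adic curves is left open there. Theorem \ref{thm finer} removes this hypothesis, and holds for curves over every large field.

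It is then natural to ask whether reocurrence needs any hypothesis on the base field. Recall that a surjection of profinite groups $\Gamma\to H$ is a \emph{Frattini cover} if no proper closed subgroup of $\Gamma$ surjects onto $H$.

\begin{thmx}[Theorems \ref{thm fields} and \ref{thm equiv}]\label{C}
Let $K$ be the function field of a curve over a field $k$, and let $w$ be an unramified place of a finite Galois extension of $K$.
\begin{enumerate}
\item The place $w$ reoccurs if $k$ is finite, large, or a Galois extension of a Hilbertian field. It reoccurs for every $k$ if $G_w$ has prime power order.
\item Let $H$ be a finite group. Reocurrence holds for all $k$ and all $w$ with $G_w\simeq H$ if and only if every perfect field whose absolute Galois group is a Frattini cover of $H$ is large.
\end{enumerate}
\end{thmx}

Junker and Koenigsmann \cite{JK} conjectured that every infinite field with finitely generated absolute Galois group is large; see \cite[\S4.2]{BF}. By Theorem \ref{C}, their conjecture implies reocurrence over all fields, and reocurrence over all fields implies a case of their conjecture. We do not settle that case. When $G_w$ is trivial, the first part of Theorem \ref{C} is a case of a theorem of Poonen \cite{Poo}.

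\subsection*{Organization of the article}
Section \ref{sec curves} constructs invariant curves through a fixed point. This construction takes the place of the implicit function theorem. Section \ref{sec reoc} deduces Theorems \ref{A} and \ref{B}, and subsection \ref{sec finer} treats the finer theorem. Section \ref{sec fields} proves Theorem \ref{C}.

\subsection*{Notation and conventions}
\noindent\textbf{Fields:} The absolute Galois group of $F$ is $\Gamma_F$. In characteristic zero $p=1$, and a $p$-group is trivial. A place $w$ above $v$ is \emph{unramified} if its inertia group is trivial; then $k(w)/k(v)$ is Galois with group $G_w$.

A field is \emph{large} if rational points are Zariski dense on every smooth connected variety that has one. It suffices to check this on curves. Henselian valued fields, infinite algebraic extensions of finite fields, and algebraic extensions of large fields are large \cite{Pop,BF}. Hilbertian fields are defined using separable polynomials, so that algebraic extensions of finite separable degree of Hilbertian fields are Hilbertian \cite[Chapter 12]{FJ}.

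\smallskip
\noindent\textbf{Schemes:} The residue field of a point $x$ is $k(x)$. For a local ring $A$ we write $\fm_A$ and $k(A)$ for its maximal ideal and residue field. A curve over $k$ need not be geometrically connected.

\section{Invariant curves through a fixed point}\label{sec curves}

In this section $R$ is an excellent henselian local domain that is not a field, with residue field $\kappa$. We fix a regular integral projective $R$-scheme $\cY$ of dimension $d\geq2$ dominating $\Spec R$, and a finite group $G$ acting faithfully on $\cY$ over $R$. Set $\cX=\cY/G$.

A \emph{place} of $\cY$ or $\cX$ is a point outside the closed fibre whose closure has dimension one. By the dimension formula, this is the same as having codimension $d-1$. The closure of a place $w$ is finite over $R$, so it is the spectrum of a henselian local domain. Hence $w$ specializes to a unique closed point, and $k(w)$ is a henselian discretely valued field. We write $\cO_w$ for its valuation ring.

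\begin{defi}
Let $H\subseteq G$ fix a closed point $P\in\cY$. A \emph{type} at $P$ is a pair $(\lambda,\chi)$, where $\lambda$ is a finite extension of $k(P)$ with a compatible action of $H$ and $\chi\in Z^1(H,\lambda^*)$, subject to the following condition. If $I$ is the kernel of the action on $\lambda$, then the kernel $W$ of the homomorphism $\chi|_I$ is a $p$-group. We set $m=[I:W]$, so that $\chi(I)=\mu_m$ and $m$ is prime to $p$.
\end{defi}

Thus $P$ is $H$-admissible when it carries a type. An unramified place $w$ with $G_w=H$ defines a type at its specialization: take $\lambda=k(\cO_w)$, and let $\chi_h$ be the residue of $h(s)/s$ for a uniformizer $s$. The group $W$ is then the wild inertia group of $k(w)/k(w)^H$. We call this pair the \emph{type of $w$}.

\begin{lemma}\label{lemma flag}
Let $(\lambda,\chi)$ be a type and let $T$ be a $\lambda$-vector space of dimension $d$ with a semilinear action of $H$. There are a basis $e_1,\dots,e_d$ and integers $a_1,\dots,a_d$ such that
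\[
h(e_i)\in\chi_h^{a_i}e_i+\sum_{j>i}\lambda e_j\qquad\text{for all }h\in H.
\]
After rescaling the $e_i$, each $a_i$ may be replaced by any integer congruent to it modulo $m$.
\end{lemma}
\begin{proof}
As $W$ is a $p$-group, $T^W\neq0$. The group $I/W\simeq\mu_m$ acts diagonalizably on $T^W$, so some non-zero vector is an eigenvector of $I$ with character $\chi^a$. The formula $h*e=\chi_h^{-a}h(e)$ defines a new semilinear action. Its $I$-invariants are non-zero and carry a semilinear action of $H/I=\Gal(\lambda/\lambda^H)$. By Galois descent there is $e_d\neq0$ with $h(e_d)=\chi_h^ae_d$ for all $h$. We conclude by induction applied to $T/\lambda e_d$. Finally $\chi^m$ is trivial on $I$, hence a coboundary by Hilbert's Theorem 90.
\end{proof}

\begin{prop}\label{prop key}
Let $H\subseteq G$ fix a closed point $P$, and let $(\lambda,\chi)$ be a type at $P$. Every dense open subset $U$ of $\cY$ contains an unramified place $w$, specializing to $P$, with $G_w=H$. If $\car\kappa=0$, we can choose $w$ of type $(\lambda,\chi)$.
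\end{prop}

We first produce a divisor over $P$, and then a curve transverse to it. Fixed points on regular models are used to study Galois groups in \cite{RY}, and the divisor is a semilinear version of the monomial valuations of Ito and Reid \cite{IR}. For covers of prime degree, Kerz and Schmidt \cite{KS} showed that ramification along a divisor is detected on some curve. Here one curve must detect all the intermediate covers at once, and it must be stable under no element outside $H$.

\begin{proof}
\textbf{Step 1:} making $\lambda$ the residue field.

Replace $\lambda$ by the separable closure of $k(P)$ in $\lambda$, and $\chi$ by $\chi^{p^r}$ for large $r$. This changes neither $I$ nor $W$. Let $B$ be the finite \'etale local algebra over the henselization $\cO^h_{\cY,P}$ with residue field $\lambda$. It is regular of dimension $d$. The actions of $H$ on $\cO^h_{\cY,P}$ and on $\lambda$ induce a faithful action on $B$.

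Let $P_0\in\cX$ be the image of $P$, and set $B_0=\cO^h_{\cX,P_0}$ and $K_0=\Frac B_0$. Then $B_0$ is an excellent normal domain contained in $B^H$, the ring $B$ is finite over $B_0$, and $\Frac B$ is separable over $K_0$. Fix a non-zero element $\varpi\in\fm_R^2$.

\medskip
\textbf{Step 2:} a divisor on which $H$ acts only through $\lambda$.

Lemma \ref{lemma flag}, applied to $\fm_B/\fm_B^2$, gives regular parameters $x_1,\dots,x_d$ with
\[
h(x_i)\equiv\chi_h^{a_i}x_i\pmod{(x_{i+1},\dots,x_d)+\fm_B^2}.
\]
Write $a_i=a_1+\epsilon_i$. We may choose $0=\epsilon_1<\epsilon_2<\dots<\epsilon_d$ and then take $a_1$ large, so that
\[
0<a_1<a_2<\dots<a_d<2a_1 .
\]
If $\car\kappa=0$, we can also arrange that $\gcd(a_1,\dots,a_d)=1$. Indeed, a prime dividing $m$ and all the $a_i$ would give an element of prime order in $I$ acting trivially on $\fm_B/\fm_B^2$, hence trivially on $B$. So it suffices to take $a_1$ prime to those prime factors of $\epsilon_2$ that do not divide $m$.

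Give $x_i$ the weight $a_i$, and let $\fa_j$ be the ideal generated by the monomials of weight at least $j$. The associated graded ring is $\lambda[X_1,\dots,X_d]$ with $\deg X_i=a_i$, so the filtration defines a discrete valuation $\nu$. By the inequalities above, $H$ preserves the filtration, and $h(X_i)=\chi_h^{a_i}X_i$. Set
\[
N=\prod_{h\in H}h(x_1\cdots x_d),\qquad B_1=\bigcup_{j\geq0}N^{-j}\fa_{j\nu(N)},\qquad \fe=\{f\in B_1:\nu(f)>0\}.
\]
The ring $B_1$ is an affine chart of the weighted blow-up of $B$. It is $H$-stable and of finite type over $B$. Its localization at $\fe$ is the valuation ring of $\nu$: if $f,g\in B$ and $\nu(f)\geq\nu(g)=r$, then $f/g$ is the quotient of $fg^{\nu(N)-1}/N^r\in B_1$ by $g^{\nu(N)}/N^r\in B_1\setminus\fe$. Moreover $B_1/\fe$ is the degree zero part of $\lambda[X_1^{\pm1},\dots,X_d^{\pm1}]$. Monomials of degree zero are $H$-invariant, so
\[
B_1/\fe=\lambda[z_1^{\pm1},\dots,z_{d-1}^{\pm1}]\qquad\text{with }h(z_i)=z_i .
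\]

\medskip
\textbf{Step 3:} choosing a point and a tangent direction.

The $H$-stable closed points of $\Spec B_1/\fe$ are Zariski dense. If $\lambda$ is infinite, take points with coordinates in $\lambda^H$. If $\lambda$ is finite, take the points above closed points of large prime degree of the torus over $\lambda^H$.

For each subgroup $M\subseteq H$, the ring $B_1^M$ is of finite type over $B_0$, hence excellent. Its localization at $\fe\cap B_1^M$ is a discrete valuation ring. Regular loci being open, we can choose a point $Q$ as above such that the rings $S=(B_1)_Q$ and $A=S^H$ satisfy:
\begin{enumerate}
\item $S^M$ is regular, of dimension $d$, for every subgroup $M\subseteq H$;
\item $A/(\fe S\cap A)$ is regular, so that $\fe S\cap A=(f_0)$ with $f_0\notin\fm_A^2$;
\item $\fe S$ is the only prime of $S$ minimal over $\varpi$, so that $\varpi$ is a unit times a power of $f_0$;
\item $k(A)$ has more elements than $H$ has subgroups.
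\end{enumerate}
If $\car\kappa=0$, fix a Laurent monomial $\pi$ of weight one in the $x_i$, and require also that $\fe S=\pi S$.

Let $M$ be a proper subgroup of $H$ with $k(S^M)=k(A)$. The map
\[
\fm_A/\fm_A^2\longrightarrow\fm_{S^M}/\fm_{S^M}^2
\]
is not surjective, since otherwise Nakayama's lemma would give $S^M=A$. Both spaces have dimension $d$, so there is $f_M\in\fm_A\setminus\fm_A^2$ lying in $\fm_{S^M}^2$. By condition 4, there is a linear form $\theta$ on $\fm_A/\fm_A^2$ that vanishes neither on $f_0$ nor on any $f_M$. Choose $F_1,\dots,F_{d-1}\in\fm_A$ lifting a basis of $\ker\theta$.

\medskip
\textbf{Step 4:} choosing the curve.

Let $\xi\in\fm_A^2$ be a primitive element of $\Frac A$ over $K_0$. Each of the finitely many proper intermediate fields contains at most one of the elements $F_1+b\xi$ with $b\in R$. So we may assume that $\Frac A=K_0(F_1)$. We can then choose a non-zero $\delta\in\varpi B_0$ with the following two properties:
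\begin{itemize}
\item $B_1^H\subseteq B_0[\delta^{-1},F_1]$;
\item $\Spec B_0[\delta^{-1}]$ maps into an open subset of $\cX$ over which $\cY$ is \'etale and whose preimage lies in $U$.
\end{itemize}

We claim that there are $n_1,\dots,n_{d-1}\geq1$ such that $\delta$ does not belong to
\[
\fq=(F_1-\varpi^{n_1},\dots,F_{d-1}-\varpi^{n_{d-1}})\subseteq A .
\]
Suppose that $\delta$ is non-zero in the regular local ring obtained by dividing by the first $j$ generators. In that ring the elements $F_{j+1}-\varpi^n$, for $n\geq1$, generate primes of height one. None of them contains $f_0$, so none contains $\varpi$. They are therefore pairwise distinct, and almost all of them avoid $\delta$. This proves the claim.

Since $\varpi\in\fm_A^2$, the ring $V=A/\fq$ is a discrete valuation ring in which $f_0$ and all the $f_M$ are uniformizers.

\medskip
\textbf{Step 5:} computing the decomposition group.

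Let $\fQ$ be a prime of $S$ above $\fq$, and let $M$ be its stabilizer in $H$. The prime $\fQ\cap S^M$ has the same residue field as $\fq$ \cite[Ch.~V, \S2]{Bou}. Thus $S^M/(\fQ\cap S^M)$ is finite over $V$ with the same fraction field, and so equals $V$. If $M$ were proper, we would get $k(S^M)=k(A)$ and $f_M\in\fm_V^2$, a contradiction. Hence $H$ stabilizes $\fQ$.

Let $w\in\cY$ and $v\in\cX$ be the images of $\fQ$, and let $\fq_0=\fq\cap B_0$. By the first property of $\delta$ and the congruence $F_1\equiv\varpi^{n_1}$, we have $k(\fq)=k(\fq_0)$. The dimension formula shows that $\fq_0$ has height $d-1$. So $v$ has codimension $d-1$ and, as $\varpi\notin\fq$, it is a place. Its closure is already henselian, so $k(\fq_0)=k(v)$.

By the second property of $\delta$, the place $w$ is unramified and lies in $U$. It is fixed by $H$. Since $S$ and $A$ are regular, $S$ is free of rank $|H|$ over $A$. Therefore
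\[
|H|\leq|G_w|=[k(w):k(v)]\leq[k(\fQ):k(\fq)]\leq|H| .
\]
We conclude that $G_w=H$ and $k(w)=k(\fQ)$.

\medskip
\textbf{Step 6:} computing the type when $\car\kappa=0$.

Here $|I|=m$, $k(S)=\lambda$ and $k(A)=\lambda^H$. The unit $h(\pi)/\pi$ of $S$ has residue $\chi_h$. Write $f_0=u\pi^e$ with $u\in S^*$. As $f_0$ is $I$-invariant, $m$ divides $e$. The ring $V$ is the valuation ring of $k(v)$, with uniformizer $f_0$, and $\cO_w$ dominates $S/\fQ$. So $k(w)/k(v)$ has ramification index $e\cdot\mathrm{ord}_w(\pi)\geq m$ and residue degree at least $[\lambda:\lambda^H]=|H|/m$. Its degree is $|H|$, so both bounds are equalities. Thus $\pi$ is a uniformizer of $\cO_w$ and $k(\cO_w)=\lambda$.
\end{proof}

\section{Reocurrence}\label{sec reoc}

\begin{thm}\label{thm main}
Let $R$, $\cY$ and $G$ be as in Section \ref{sec curves}. For a subgroup $H\subseteq G$, the following are equivalent:
\begin{enumerate}
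\item[(i)] there is an unramified place $w$ with $G_w=H$;
\item[(ii)] the places $w$ with $G_w=H$ are Zariski dense in $\cY$;
\item[(iii)] $H$ fixes an $H$-admissible closed point of $\cY$.
\end{enumerate}
\end{thm}
\begin{proof}
The type of an unramified place gives (i)$\Rightarrow$(iii), and Proposition \ref{prop key} gives (iii)$\Rightarrow$(ii). Finally (ii)$\Rightarrow$(i) because $\cY\to\cX$ is generically \'etale.
\end{proof}

Let now $K$ be of type (a) or (b). Normalize in $L$ a projective $R$-model of $K$, and then repeatedly blow up the reduced singular locus and normalize. By Lipman's theorem \cite{Lip} this process stops at a regular scheme $\cY$, and $G$ acts on $\cY$ because the process is canonical. For any regular projective model, the complement of the closed fibre is the Dedekind scheme whose closed points are the places of $L$. A set of places is dense exactly when it is infinite. So Theorem \ref{A} is the case $d=2$ of Theorem \ref{thm main}.

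\begin{prop}\label{prop adm}
Let $H$ fix a closed point $P\in\cY$.
\begin{enumerate}
\item If $\kappa$ is separably closed, $P$ is $H$-admissible if and only if $H$ has a normal $p$-subgroup with cyclic quotient of order prime to $p$.
\item If $\kappa$ is Hilbertian, $P$ is always $H$-admissible.
\item If $\kappa$ is finite, $P$ is $H$-admissible if and only if there are a normal $p$-subgroup $W$, generators $\sigma,\tau$ of $H/W$ and a power $q>1$ of $|\kappa|$ such that: $W$ and $\tau$ act trivially on $k(P)$, $\sigma$ acts by $x\mapsto x^q$, $\tau$ has order prime to $p$, and $\sigma\tau\sigma^{-1}=\tau^q$.
\end{enumerate}
\end{prop}
\begin{proof}
In case 1, $H$ acts trivially on every $\lambda$, and $\chi$ is a character.

In case 2, set $F=k(P)$. Let $H$ act on $F[X_h:h\in H]$ through $F$ and by permuting the variables. The fraction field is finite and separable over $F^H(s_1,\dots,s_{|H|})$, where the $s_i$ are the elementary symmetric polynomials. As $F^H$ is Hilbertian, we can specialize the $s_i$ in $F^H$ so that the quotient is a field $\lambda$ in which the $X_h$ remain distinct. Then $H$ acts faithfully on $\lambda$, and $(\lambda,1)$ is a type.

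In case 3, the cocycle relation gives $\chi_{hgh^{-1}}=h(\chi_g)$ for $g\in I$ and $h\in H$. Given a type, take $q=|\lambda^H|$, a generator $\tau$ of $I/W$, and a lift $\sigma$ of the Frobenius of $\lambda/\lambda^H$. Conversely, by the presentation of the tame Galois group of $\FF_q(\!(t)\!)$, these data define a tame extension with group $H/W$, inertia group $\langle\tau\rangle$ and Frobenius $\sigma$. The field $k(P)$ embeds equivariantly in its residue field, and the action on a uniformizer gives a type.
\end{proof}

\begin{cor}\label{cor complex}
Let $K$ be of type (a) or (b), and let $w$ be any place of $L$.
\begin{enumerate}
\item If $\kappa$ is separably closed, $w$ reoccurs if and only if $G_w$ has a normal $p$-subgroup with cyclic quotient of order prime to $p$.
\item If $\kappa$ is Hilbertian, $w$ reoccurs.
\item If $\kappa=\CC$, an element $g\in G$ is the Frobenius element of one unramified place, or equivalently of infinitely many, if and only if it fixes a closed point of $\cY$.
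\end{enumerate}
\end{cor}
\begin{proof}
The group $G_w$ fixes the specialization of $w$, so parts 1 and 2 follow from Theorem \ref{thm main} and Proposition \ref{prop adm}. In part 3, the Frobenius element of a place fixes its specialization. For the converse, apply Proposition \ref{prop key} to $H=\langle g\rangle$, $\lambda=\CC$ and $\chi_g=e^{2\pi i/|H|}$.
\end{proof}

\begin{rmk}
None of the conditions is vacuous.
\begin{enumerate}
\item In $\CC(\!(x,y)\!)(\sqrt x,\sqrt y)$, the place above $(x)$ has decomposition group $(\Z/2\Z)^2$. It does not reoccur.
\item Let $k=\CC(\!(t)\!)$, or $k=\Q_p$ and $t=p$. The group $G=S_3$ acts on the Tate curve $\mathbf G_m/t^{3\Z}$ by $z\mapsto tz$ and $z\mapsto z^{-1}$, with quotient $\PP^1_k$. The valuation of $z$ modulo $3$ is Galois invariant, so no decomposition group contains an element of order $3$. In particular, the good reduction hypothesis of Checcoli and D\`ebes cannot be removed over $\Q_p$, a question raised in \cite[\S3.1]{CD}.
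\item The ring $R$ must be henselian. Let $R=\CC[\![t]\!][x]_{(t,x)}$ and $K=\Frac R$. The prime $(t)$ is unramified in $K(\sqrt x,\sqrt{x+1})$, with decomposition group $(\Z/2\Z)^2$. Every other prime of height one has residue field finite over $\CC(\!(t)\!)$, so its decomposition group is cyclic when it is unramified.
\end{enumerate}
\end{rmk}

\subsection{Finer reocurrence}\label{sec finer}

Let $K$ be the function field of a curve over a field $k$. Replacing $k$ by its perfect closure replaces $K$ by a purely inseparable extension. This changes neither $\Gamma_K$, nor the set of places, nor the decomposition and inertia subgroups of $\Gamma_K$. So we may always assume that $k$ is perfect. We will use the following form of the twisting lemma of D\`ebes \cite{Deb}.

\begin{lemma}\label{lemma twist}
Let $k$ be perfect, and let $D\to C$ be the cover of smooth projective $k$-curves attached to $L/K$. Let $w$ be an unramified place above $v$, and set $H=G_w$, $E=k(w)$ and $\ell=k(v)$. There are a smooth projective geometrically connected $\ell$-curve $Y$, a point $y_0\in Y(\ell)$ and a finite $k$-morphism $f:Y\to C$, \'etale at $y_0$ and with $f(y_0)=v$, having the following property.

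Let $y\in Y$ be a closed point such that $v'=f(y)$ is unramified, $k(y)=k(v')$, and $k(y)\otimes_\ell E$ is a field. Then there is a place $w'$ above $v'$ with $G_{w'}=H$ and an $H$-equivariant isomorphism $k(w')\simeq k(y)\otimes_\ell E$.
\end{lemma}
\begin{proof}
The diagonal action of $H$ on $D\times_k\Spec E$ is free, and the quotient is a smooth projective $\ell$-curve mapping to $C$. The graph of $w$ is an $H$-stable $E$-point, and gives an $\ell$-point $y_0$ of the quotient. Let $Y$ be the connected component of $y_0$. The map $f$ is \'etale at $y_0$ because $D\to C$ is \'etale at $w$.

The preimage of $y$ in $D\times_k\Spec E$ is a single $H$-stable point, with residue field $k(y)\otimes_\ell E$. Its image $w'\in D$ satisfies
\[
|H|\leq|G_{w'}|=[k(w'):k(v')]\leq[k(y)\otimes_\ell E:k(y)]=|H|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm finer}
Let $L/K$ be a finite Galois extension and let $w$ be an unramified place above $v$. Assume one of the following:
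\begin{enumerate}
\item $K$ is the function field of a curve over a large field $k$;
\item $K$ is of type (b), $\car k(v)=\car K$, and either $R$ is complete or $\car K=0$.
\end{enumerate}
Then there are infinitely many places $w'$, above places $v'$, with $G_{w'}=G_w$ and an isomorphism $\Gamma_{K_v}\simeq\Gamma_{K_{v'}}$ compatible with the two surjections onto $G_w$.
\end{thm}
\begin{proof}
Set $H=G_w$.

\emph{Case 1.} We may assume that $k$ is perfect. Take $Y$ and $f$ as in Lemma \ref{lemma twist}. The Weil restriction $\mathrm R_{\ell/k}Y$ is smooth and connected and has a $k$-point, so its $k$-points are dense. Over $\bar k$ it is the product of the conjugates $Y^\tau$. The tuples $(y_\tau)$ for which the $f(y_\tau)$ are pairwise distinct and avoid a given finite set form a dense open subset. Hence there are infinitely many $y\in Y(\ell)$ with $k(f(y))=\ell$. The lemma gives infinitely many $w'$ with $G_{w'}=H$ and $k(w')\simeq k(w)$ equivariantly. Since $K_v\simeq k(v)(\!(u)\!)$ and $L_w/K_v$ is unramified, the extensions $L_w/K_v$ and $L_{w'}/K_{v'}$ are isomorphic, compatibly with $H$.

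\emph{Case 2.} Let $K'=L^H$. Choose a regular projective model of $K'$ on which the closure of $w|_{K'}$ is regular. Let $A$ be the local ring of the model at the closed point of this curve, and let $(t,y)$ be regular parameters such that $y=0$ defines the curve. Take $\xi\in\fm_A$ with $K'=K(\xi)$. A proper intermediate field of $K'/K$ contains at most one of the elements $y(1+b\xi)$ with $b\in R$. So we may assume that $K'=K(y)$.

Choose $\varpi\in\fm_R^2$ not vanishing at $v$. The primes $(y-\varpi^n)$ do not contain $\varpi$, so they define pairwise distinct places $u_n$ of $K'$. Let $v_n$ be the place of $K$ below $u_n$. For almost all $n$, the field $k(u_n)$ is generated over $k(v_n)$ by the residue $\varpi^n$ of $y$. Thus $k(u_n)=k(v_n)$.

Let $A_n$ and $A_\infty$ be the completions of the discrete valuation rings $A/(y-\varpi^n)$ and $A/(y)$. Both have $A/(y,t^{2n})$ as their quotient modulo $t^{2n}$. We claim that, for some constant $c$ and all large $n$, there is an isomorphism $A_\infty\simeq A_n$ that induces the identity modulo $t^{2n-c}$. If $A$ contains a field, then $\widehat A=k(A)[\![t,y]\!]$, and both rings are identified with $k(A)[\![t]\!]$. Otherwise $\car k(v)=0$. Choose a Cohen ring $\Lambda\to\widehat A$. Then $A_\infty=\Lambda[T]/(\Psi)$ for an Eisenstein polynomial $\Psi$ with root $t$. Let $c$ be the valuation of $\Psi'(t)$ in $A_\infty$. By Hensel's lemma, $\Psi$ has a root in $A_n$ congruent to $t$ modulo $t^{2n-c}$. This root is a uniformizer and defines the required isomorphism.

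Identify $A_n$ with $A_\infty$ in this way. The image in $A_n$ of any element of $A$ then converges to its image in $A_\infty$. Since $w$ is unramified and $[k(w):k(v)]=[L:K']$, we can write $L=K'(\theta)$, where the minimal polynomial $\Phi$ of $\theta$ lies in $A[T]$ and has discriminant $\Delta\notin(y)$. For $h\in H$ write $h(\theta)=q_h(\theta)$ with $q_h\in A[\Delta^{-1}][T]$.

The reductions $\Phi_n$ and $q_{h,n}$ converge to $\Phi_\infty$ and $q_{h,\infty}$. Let $\widehat E$ be the completion of $k(w)$. For large $n$, Hensel's lemma gives exactly one root of $\Phi_n$ in $\widehat E$ near each root of $\Phi_\infty$. Let $\theta_n$ be the one near the residue $\theta_\infty$ of $\theta$. Both $h(\theta_n)$ and $q_{h,n}(\theta_n)$ are roots of $\Phi_n$ near $h(\theta_\infty)$, so they are equal. Hence $T\mapsto\theta_n$ is an $H$-equivariant isomorphism
\[
(\Frac A_n)[T]/(\Phi_n)\simeq\widehat E .
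\]
So $u_n$ is inert in $L$. As $k(u_n)=k(v_n)$, the place $w_n$ above it has $G_{w_n}=H$ for large $n$, and the completions of $k(w_n)$ and $k(w)$ are equivariantly isomorphic.

If $R$ is complete, these residue fields are already complete, and we finish as in case 1. If $\car K=0$, then $\Gamma_{K_v}\simeq\widehat\Z(1)\rtimes\Gamma_{k(v)}$. This group and its map to $H$ do not change when the henselian field $k(v)$ is completed, and the same holds for $v_n$.
\end{proof}

\begin{rmk}
The condition on the characteristic is needed. For $R=\Z_p[\![x]\!]$, the group $\mathrm H^1(K_v,\Z/p\Z)$ is infinite when $v=(p)$ and finite at every other place.
\end{rmk}

\begin{rmk}
In \cite[\S3.1]{Gam}, a profinite group has enough automorphisms if any two surjections onto the same finite group differ by an automorphism. The Galois group of a $p$-adic field $k$ does not have this property, so the $p$-adic case of Theorem \ref{thm finer} is out of reach of that criterion. Indeed, the unramified quadratic character lifts to $\Z_2$, while a quadratic character of $k^*$ that is non-trivial on the roots of unity does not.
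\end{rmk}

\section{Curves over an arbitrary field}\label{sec fields}

To apply Lemma \ref{lemma twist} we need points $y$ satisfying two conditions: $k(y)$ must be linearly disjoint from $E$, and it must equal $k(f(y))$. The next lemma shows that the second condition can be obtained at no cost, by passing to an auxiliary curve.

\begin{lemma}\label{lemma three}
In the situation of Lemma \ref{lemma twist}, assume that $k$ is not algebraic over a finite field. There are a smooth projective connected $\ell$-curve $V$ with an $\ell$-point, and non-constant $\ell$-morphisms $\phi_1,\phi_2,\phi_3:V\to Y$, with the following property. For every closed point $z\in V$, one of the three points $y=\phi_i(z)$ satisfies $k(y)=k(f(y))$.
\end{lemma}
\begin{proof}
Fix a non-trivial non-archimedean absolute value on $\bar k$. By Riemann--Roch there is a function $u$ on $Y$ with polar divisor $ny_0$, where $n$ is invertible in $k$. We view all curves as $k$-schemes, and set $|\infty|=\infty$.

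Let $Z$ be the closed subset of $Y\times_CY$ obtained by removing the diagonal of the \'etale locus of $f$. Since $f$ is \'etale at $y_0$ and $k(y_0)=k(v)$, no point of $Z$ has both projections equal to $y_0$. So the image of $Z$ in $\PP^1\times\PP^1$ under $(1/u,1/u)$ is closed and misses $(0,0)$. Some polynomial with constant term $1$ vanishes on its affine part. It follows that there is $c>0$ such that
\begin{equation}\label{eq sep}
f\text{ is injective on }\{y\in Y(\bar k):|u(y)|>c\}.
\end{equation}

Choose $b_1,b_2,b_3\in k$ with $|b_i-b_j|>c$ for $i\neq j$. The completion of $\ell(Y)$ at $y_0$ is $\ell(\!(s)\!)$, where $s$ can be chosen so that $u=\alpha s^{-n}$ with $\alpha\in\ell^*$. The substitutions
\[
s\longmapsto s\,(1-b_i\alpha^{-1}s^n)^{-1/n}
\]
give three embeddings $\ell(Y)\to\ell(\!(s)\!)$, sending $u$ to $x-b_i$ with $x=\alpha s^{-n}$. Their images generate a finite extension of $\ell(x)$. It is the function field of a curve $V$, on which the $s$-adic valuation defines an $\ell$-point. We obtain morphisms $\phi_i:V\to Y$ with $u\circ\phi_i=x-b_i$.

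At any point of $V(\bar k)$, the inequality $|u\circ\phi_i|\leq c$ holds for at most one index $i$. So, given a closed point $z$, there is an $i$ for which it holds at no more than a third of the geometric points above $z$. Set $y=\phi_i(z)$. The geometric points above $z$ map onto those above $y$ with fibres of equal size. Hence $|u|>c$ at two thirds or more of the geometric points above $y$. These points in turn map onto those above $f(y)$, with fibres of size $e=[k(y):k(f(y))]$. By \eqref{eq sep}, each fibre contains at most one point with $|u|>c$. Therefore $2/3\leq1/e$, and $e=1$.
\end{proof}

\begin{prop}\label{prop constant}
Let $k$ be perfect, let $w$ be an unramified place above $v$, and set $E=k(w)$ and $\ell=k(v)$. Assume that
\begin{itemize}
\item[($*$)] every smooth projective connected $\ell$-curve with an $\ell$-point has infinitely many closed points $z$ such that $k(z)\otimes_\ell E$ is a field.
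\end{itemize}
Then $w$ reoccurs.
\end{prop}
\begin{proof}
If $k$ is finite, this follows from Chebotarev's Theorem. If $k$ is an infinite algebraic extension of a finite field, it is large and Theorem \ref{thm finer} applies. Otherwise, apply ($*$) to the curve $V$ of Lemma \ref{lemma three}. Each resulting $z$ gives a point $y=\phi_i(z)$ with $k(y)=k(f(y))$, and $k(y)\otimes_\ell E$ is a field because $k(y)\subseteq k(z)$. The $\phi_i$ are finite, so we get infinitely many such $y$. Lemma \ref{lemma twist} concludes the proof.
\end{proof}

\begin{thm}\label{thm fields}
Let $K$ be the function field of a curve over a field $k$, and let $w$ be an unramified place of a finite Galois extension of $K$. Then $w$ reoccurs in each of the following cases:
\begin{enumerate}
\item $k$ is finite or large;
\item $G_w$ has prime power order;
\item $k$ is a Galois extension of a Hilbertian field.
\end{enumerate}
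\end{thm}
\begin{proof}
The hypotheses pass to the perfect closure, so we assume that $k$ is perfect. Case 1 is Chebotarev's Theorem together with Theorem \ref{thm finer}. In the other cases we check ($*$) for a curve $V$ with an $\ell$-point $z_0$.

In case 2 we use the degree argument by which Colliot-Th\'el\`ene \cite{CT} showed that fields with pro-$r$ Galois group are large. Let $G_w$ be an $r$-group. The point $z_0$ is linearly equivalent to a divisor that avoids any given finite set. This divisor has degree one, so its support contains a point $z$ of degree prime to $r$. Then $k(z)\otimes_\ell E$ is a field.

In case 3 we may assume that $E\neq\ell$. By Weissauer's theorem \cite[Theorem 13.9.1]{FJ}, every proper finite extension of $k$ is Hilbertian. In particular $E$ is, so $\Gamma_\ell$ is not finitely generated. Some proper open subgroup of $\Gamma_\ell$ therefore surjects onto $\Gal(E/\ell)$. Its fixed field $\ell'$ is Hilbertian, and $E'=\ell'\otimes_\ell E$ is a field. Choose a finite separable map $V\to\PP^1_\ell$. The curve $V_{E'}$ is integral, so the map $V_{E'}\to\PP^1_{\ell'}$ has integral fibres over infinitely many $\ell'$-points. The images in $V$ of these fibres satisfy ($*$).
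\end{proof}

Case 3 includes all Galois extensions of $\Q$, such as its maximal abelian and maximal solvable extensions.

\begin{thm}\label{thm equiv}
For a finite group $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] for every field $k$ and every finite Galois extension of the function field of a $k$-curve, each unramified place with decomposition group isomorphic to $H$ reoccurs;
\item[(ii)] every perfect field whose absolute Galois group is a Frattini cover of $H$ is large.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (ii). We may take $k$ perfect, and we check ($*$). By Zorn's lemma there is a minimal closed subgroup of $\Gamma_\ell$ that surjects onto $\Gal(E/\ell)\simeq H$. Its fixed field $M$ is large by (ii), and $M\otimes_\ell E$ is a field. A smooth $\ell$-curve with an $\ell$-point has infinitely many $M$-points. Their images satisfy ($*$), so Proposition \ref{prop constant} gives (i).

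Assume (i). Let $M$ be a perfect field with a Frattini cover $\Gamma_M\to H$, and let $E/M$ be the corresponding extension. Let $C$ be a smooth projective connected $M$-curve with a rational point $v$. In the constant extension $E(C)/M(C)$, the place $v$ is unramified with decomposition group $H$. By (i), infinitely many closed points $v'$ have decomposition group $H$. For each of them the subgroup $\Gamma_{k(v')}$ of $\Gamma_M$ surjects onto $H$, so $k(v')=M$. Thus $C(M)$ is infinite, and $M$ is large.
\end{proof}

A Frattini cover of a finite group is finitely generated and is not isomorphic to $\widehat\Z$. The fields in (ii) are therefore infinite fields with finitely generated absolute Galois group, and (ii) is a case of the conjecture of \cite{JK}. It holds when $H$ has prime power order. We do not know whether it holds for $H=\Z/6\Z$, where it predicts in particular that a perfect field with absolute Galois group $\Z_2\times\Z_3$ is large.

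\end{document}
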